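\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observ}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Exc}{\mathrm{Exc}}

\begin{document}

\title{Three layers suffice: the spectrum of representation over sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Shelah proved that a complete theory $T$ is stable iff its models can be represented by $|T|$ unary functions descending through $|T|^+$ layers. We show that three layers suffice and two do not. More generally, for $\mu\ge3$ and $\kappa\ge2$, not both finite, $T$ is representable with $\mu$ layers and $\kappa$ functions iff it is stable in every infinite $\lambda=\lambda^\kappa\ge\mu$. The only exceptions are certain singular $\mu$, for which no criterion in terms of the stability spectrum exists. We also remove the first-order hypothesis. In ZFC, stability is equivalent to representability for every class of binary structures, and for amalgamation classes of any arity. For arbitrary classes of ternary structures the equivalence fails.
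\end{abstract}

\maketitle

\section{Preliminaries}

\begin{convention}
$T$ is a complete first-order theory with infinite models, and $\mathfrak C$ is its monster model.
\begin{enumerate}
\item For infinite $\lambda$, $T$ is \emph{$\lambda$-stable} if $|\mathbf S(A)|\le\lambda$ whenever $|A|\le\lambda$. The least such $\lambda$ is $\lambda(T)$.
\item $\sigma$ is always an infinite regular cardinal. We put $\kappa^*=\kappa^+$ for infinite $\kappa$, and $\kappa^*=\aleph_0$ for finite $\kappa$.
\item $X_{<i}=\bigcup_{j<i}X_j$, and similarly for $X_{\le i}$.
\end{enumerate}
\end{convention}

The next definition comes from \cite{CoSh}. Our base class is always the class $\mathfrak k^{\rm eq}$ of pure sets, so we write $\Ex^i_{\mu,\kappa}$ for $\Ex^i_{\mu,\kappa}(\mathfrak k^{\rm eq})$. The subscripts are ordered as in the representation theorem of \cite{CoSh} and in \cite{Sh1043}.

\begin{definition}\
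\begin{enumerate}
\item A structure in $\Ex^1_{\mu,\kappa}$ is a set with a partition $\langle P_\alpha:\alpha<\mu\rangle$ into possibly empty \emph{layers}, and $\kappa$ partial unary functions, each mapping $P_\alpha$ into $P_{<\alpha}$ for all $\alpha$. A model $M$ is \emph{$\Ex^1_{\mu,\kappa}$-representable} if its universe carries such a structure $J$ so that finite tuples with the same quantifier-free type in $J$ have the same type in $M$.
\item For $\mu\ge1$ and infinite $\kappa$, let $\mathcal M_{\mu,\kappa}(I)$ be the algebra of terms over a set $I$ of generators, with symbols $F_{\alpha,\beta}$ of arity $\beta$ for $\alpha<\mu$, $\beta<\kappa$. A model $M$ is \emph{$\Ex^2_{\mu,\kappa}$-representable} if there is $f:M\to\mathcal M_{\mu,\kappa}(I)$, for some $I$, such that $\tp(\bar a)=\tp(\bar b)$ whenever $f(\bar b)$ comes from $f(\bar a)$ by a one-to-one renaming of generators.
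\item A theory or a class is representable if all its models or members are.
\end{enumerate}
\end{definition}

In \cite{CoSh} a representation is a map whose range is closed under the functions. Such a map is one-to-one, so this agrees with (1). In (2) we put no condition on the range, as in \cite{Sh1043}. Renamings are the partial automorphisms with domain and range closed under subterms that are used in \cite{CoSh}.

We pass between the two notions through a third one.

\begin{definition}
A \emph{$(\lambda,\sigma)$-labelling} of a set $V$ gives each $a\in V$ one of at most $\lambda$ \emph{colours} $c(a)$, and a sequence $s_a$ of length $<\sigma$, whose entries we call \emph{points}. The \emph{pattern} of a sequence $\langle a_l\rangle_l$ from $V$ consists of the colours $c(a_l)$, the lengths of the $s_{a_l}$, and the set
\[
\{(l,i,m,j):s_{a_l}(i)=s_{a_m}(j)\}.
\]
A \emph{$(\lambda,\sigma)$-code} of a structure is a $(\lambda,\sigma)$-labelling under which finite tuples with the same pattern have the same type.
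\end{definition}

The pattern of a tuple is determined by the patterns of its pairs. In a coloured set with partial unary functions, a subset is \emph{closed} if it is closed under the functions. Isomorphisms between closed sets preserve colours, functions and the domains of the functions.

\begin{observ}\label{obs}
Let $\lambda$ be infinite.
\begin{enumerate}
\item Suppose $\lambda^\kappa=\lambda$, and $J$ is a set with $\kappa$ partial unary functions and at most $\lambda$ colours. If $\kappa$ is finite, assume that only finitely many terms are defined at each element. Then $J$ has a $(\lambda,\kappa^*)$-labelling under which tuples with the same pattern are matched by an isomorphism between closed sets.
\item Suppose $\lambda^{<\sigma}=\lambda$, and $\bar b$ is a sequence of at most $\lambda$ elements of a $(\lambda,\sigma)$-labelled set. Then the sequences $\bar a\bar b$, for $\bar a$ finite, have at most $\lambda$ patterns.
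\end{enumerate}
\end{observ}

\begin{proof}
(1) Let $s_a$ list the values of the terms defined at $a$, following a fixed well-ordering of the terms. Let $c(a)$ record which terms are defined, and the colours of their values.

(2) It is enough to know the pattern of $\bar a$ and, for each of the fewer than $\sigma$ entries in its labels, one place (if any) where that entry occurs in the labels of $\bar b$.
\end{proof}

For an ultrafilter $D$, the quantifier $\forall^Dx$ means ``for all $x$ in some member of $D$''. We use the following standard results; see \cite[Chapters II, III]{Shc}.

\begin{fact}\label{stab}
Let $T$ be stable.
\begin{enumerate}
\item A type over a set does not fork over some subset of size $<\kappa(T)$. We have $\kappa(T)\le|T|^+$ and $\lambda(T)\le2^{|T|}$. The theory is $\lambda$-stable iff $\lambda=\lambda^{<\kappa(T)}\ge\lambda(T)$.
\item A type over a model $N$ has a unique global nonforking extension $\mathbf q$, which is also its unique global extension finitely satisfiable in $N$. Each formula of $\mathbf q$ holds of all but finitely many terms of any Morley sequence of $\mathbf q$ over $N$.
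\item If $D,E$ are ultrafilters, and $f,g$ map their underlying sets to tuples from $\mathfrak C$, then for every formula $\varphi$,
\[
\forall^Dx\,\forall^Ey\ \varphi(f(x),g(y))\iff\forall^Ey\,\forall^Dx\ \varphi(f(x),g(y)).
\]
(A failure gives the order property.)
\end{enumerate}
\end{fact}

\section{Stable theories}

\begin{discussion}
A representation bounds the number of types. We show that this bound is the only obstruction, outside one family of singular cardinals. Call $(\mu,\kappa)$ \emph{exceptional} if $\mu$ is infinite, $\cf(\mu)\le\kappa$, and $\nu^\kappa<\mu$ for all $\nu<\mu$.
\end{discussion}

\begin{theorem}\label{main}\
\begin{enumerate}
\item Let $\mu\ge3$ and $\kappa\ge2$, not both finite, with $(\mu,\kappa)$ not exceptional. The following are equivalent:
\begin{enumerate}
\item $T$ is $\Ex^1_{\mu,\kappa}$-representable;
\item $T$ is $\lambda$-stable for every infinite $\lambda=\lambda^\kappa\ge\mu$;
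\item $T$ is stable, $\kappa(T)\le\kappa^*$ and $\lambda(T)\le\mu^\kappa$.
\end{enumerate}
\item Let $\mu\ge1$ and let $\kappa$ be infinite. Then $T$ is $\Ex^2_{\mu,\kappa}$-representable iff it is $\lambda$-stable for every infinite $\lambda=\lambda^{<\kappa}\ge\mu$.
\item There is an $\omega$-stable theory which is $\Ex^1_{2,\kappa}$-representable for no $\kappa$, and one which is $\Ex^1_{\mu,1}$-representable for no $\mu$. For every exceptional $(\mu,\kappa)$ there are two theories, stable in the same cardinals, of which exactly one is $\Ex^1_{\mu,\kappa}$-representable.
\end{enumerate}
\end{theorem}

\begin{corollary}
$T$ is stable iff it is $\Ex^1_{3,|T|}$-representable. The number $3$ cannot be lowered, however many functions are allowed.
\end{corollary}

\begin{discussion}
Cohen and Shelah \cite{CoSh} characterize stability by $\Ex^1_{|T|^+,|T|}$. Shelah \cite{Sh1043} characterizes superstability by $\Ex^1_{2^{|T|},2}$ and by $\Ex^2_{2^{|T|},\aleph_0}$, and shows that $\lambda(T)$ may replace $2^{|T|}$ in the latter. Thus the case $\kappa=\aleph_0$ of (2) is essentially his. He also characterizes $\kappa(T)\le\kappa^+$ by $\Ex^1_{2^{|T|},\kappa}$. In \cite{Sh1043} the representing structure may have elements outside the model. Part (1) holds under that definition too, since our proof of (a)$\Rightarrow$(b) applies to it unchanged.

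The proofs in those papers decompose a given model into independent pieces. We instead build a sufficiently saturated model from Skolem functions and products of ultrafilters. This follows the infinitary Ehrenfeucht--Mostowski construction of Halevi, Kaplan and Shelah \cite{HKS}, which continues work of Lascar and of Mariou \cite{Ma}. In \cite{HKS} types depend on an ordering of the generators, and the bound on the number of terms is at least $2^{|T|}$. Here we eliminate the ordering and obtain the exact bound.
\end{discussion}

\subsection{Codes for models of stable theories}

\begin{theorem}\label{codes}
Let $\lambda=\lambda^{<\sigma}$ be infinite. The following are equivalent:
\begin{enumerate}
\item[(a)] every model of $T$ has a $(\lambda,\sigma)$-code;
\item[(b)] $T$ is $\nu$-stable for every $\nu=\nu^{<\sigma}\ge\lambda$;
\item[(c)] $T$ is $\lambda$-stable and $\kappa(T)\le\sigma$.
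\end{enumerate}
\end{theorem}

Observation \ref{obs}(2) gives (a)$\Rightarrow$(b). For (b)$\Rightarrow$(c), apply Fact \ref{stab}(1) to $\nu=\beth_\sigma(\lambda)$, which satisfies $\nu^{<\sigma}=\nu<\nu^\sigma$.

For the rest of this subsection assume (c), and fix $M\models T$. Note that $\sigma\le2^{<\sigma}\le\lambda$. There are at most $\lambda$ types of finite tuples over $\emptyset$, so $\lambda$ formulas separate them. By compactness every formula is equivalent to a Boolean combination of these. We may therefore assume that the vocabulary $\tau$ of $T$ has size at most $\lambda$.

Let $T^1\supseteq T$ be complete with Skolem functions, in a vocabulary $\tau^1$ of size at most $\lambda$, and work in its monster model. Fix a cardinal $\chi>\lambda+|M|$ and let $U=[\chi]^{<\sigma}$. Each ordinal $\alpha<\sigma$ is itself a member of $U$.

\begin{definition}
A \emph{system} consists of a model $N\models T^1$, submodels $N_u\prec N$ for $u\in U$, and $\tau^1$-isomorphisms $h_{u,u'}:N_u\to N_{u'}$ for $u,u'$ of the same order type, such that:
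\begin{enumerate}
\item[(S1)] $N=\bigcup_uN_u$, $|N_u|\le\lambda$, and $v\subseteq u$ implies $N_v\subseteq N_u$.
\item[(S2)] $h_{u',u''}\circ h_{u,u'}=h_{u,u''}$. If $\pi:u\to\chi$ is increasing and $v\subseteq u$, then $h_{v,\pi[v]}\subseteq h_{u,\pi[u]}$.
\item[(S3)] Suppose $\pi:u_0\cup\dots\cup u_{n-1}\to\chi$ is one-to-one and is increasing on each $u_l$. If $\bar a_l$ is a finite tuple from $N_{u_l}$ for $l<n$, then $\langle\bar a_l\rangle_{l<n}$ and $\langle h_{u_l,\pi[u_l]}(\bar a_l)\rangle_{l<n}$ have the same $\tau$-type.
\end{enumerate}
\end{definition}

In (S3) the map $\pi$ need not be increasing on the union, and only $\tau$-types are preserved.

\begin{lemma}\label{extend}
Every system extends to a system $(N^+,N^+_u,h^+_{u,u'})$ with the following property. If $u\in U$ and $\mathbf q$ is a global $\tau$-type in one variable which does not fork over $N_u$, then $N^+$ contains a Morley sequence of $\mathbf q$ over $N$, indexed by a linear order of size $\chi$.
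\end{lemma}

\begin{proof}
For $\alpha<\sigma$ and each complete $\tau$-type $p(x)$ over $N_\alpha$, choose an ultrafilter $D_{\alpha,p}$ on $N_\alpha$ containing the sets defined by the formulas of $p$. Let $Q$ be the set of triples $q=(\alpha,p,v)$, where $v=v(q)\in U$ has order type $\alpha$. Let $D_q$ be the image of $D_{\alpha,p}$ under $h_{\alpha,v}$. Order $Q$ first by a fixed linear ordering of the pairs $(\alpha,p)$, and then lexicographically by the increasing enumeration of $v$.

Put $Q_u=\{q:v(q)\subseteq u\}$. By $\lambda$-stability and $2^{|u|}\le\lambda$, we have $|Q_u|\le\lambda$. If $\pi$ is increasing on $v$, put $\pi(\alpha,p,v)=(\alpha,p,\pi[v])$. If $\pi$ is increasing on $u$, this gives an order isomorphism $Q_u\to Q_{\pi[u]}$, and $h_{u,\pi[u]}$ carries $D_q$ to $D_{\pi(q)}$.

Choose elements $b_q$, $q\in Q$, so that for $q_1<\dots<q_m$ and every $\tau^1$-formula $\psi$ over $N$,
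\begin{equation}\label{prod}
\models\psi(b_{q_1},\dots,b_{q_m})\iff
\forall^{D_{q_1}}x_1\cdots\forall^{D_{q_m}}x_m\ N\models\psi(x_1,\dots,x_m).
\end{equation}
This is possible because the right side defines a complete type finitely satisfiable in $N$. Let $N^+$ be the Skolem hull of $N\cup\{b_q:q\in Q\}$, and $N^+_u$ the hull of $N_u\cup\{b_q:q\in Q_u\}$. Then (S1) holds.

For parameters in $N_u$ and indices in $Q_u$, the right side of \eqref{prod} is evaluated inside $N_u$. So for increasing $\pi:u\to\chi$, the map $h_{u,\pi[u]}$ together with $b_q\mapsto b_{\pi(q)}$ is $\tau^1$-elementary. Let $h^+_{u,\pi[u]}$ be its extension to the hull. Then (S2) holds.

\emph{Verification of (S3).} Let $\pi,u_l$ be as there, and write $\bar a_l\in N^+_{u_l}$ as
\[
\bar a_l=\bar t_l(\bar c_l,\langle b_q:q\in Q^l\rangle),
\]
where $\bar t_l$ is a tuple of terms, $\bar c_l$ is from $N_{u_l}$, and $Q^l\subseteq Q_{u_l}$ is finite. The map $q\mapsto\pi(q)$ is one-to-one on the finite set $Q^*=\bigcup_lQ^l$. Define $q<'r$ iff $\pi(q)<\pi(r)$. The orders $<$ and $<'$ agree on each $Q^l$.

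Given a $\tau$-formula $\varphi$, put
\[
\psi(\langle x_q:q\in Q^*\rangle)=\varphi\bigl(\langle\bar t_l(\bar c_l,\langle x_q:q\in Q^l\rangle)\rangle_{l<n}\bigr).
\]
Let $\psi'$ be the same formula with each $\bar c_l$ replaced by $h_{u_l,\pi[u_l]}(\bar c_l)$. By (S2) and (S3) for the old system, for all choices of $x_q\in N_{v(q)}$,
\[
N\models\psi(\langle x_q\rangle_q)\iff N\models\psi'(\langle h_{v(q),\pi[v(q)]}(x_q)\rangle_q).
\]
Now use \eqref{prod}. The formula $\varphi$ holds of $\langle\bar a_l\rangle_l$ iff $\psi$ holds under the quantifiers $\forall^{D_q}x_q$ arranged in the order $<$. It holds of $\langle h^+_{u_l,\pi[u_l]}(\bar a_l)\rangle_l$ iff $\psi$ holds under the same quantifiers in the order $<'$.

We can pass from $<$ to $<'$ by finitely many transpositions of adjacent elements $q,r$, each time a pair on which $<$ and $<'$ disagree. No $Q^l$ contains both $q$ and $r$. Consider one such transposition. Fix values for the variables quantified before $x_q,x_r$. Remove the quantifiers after $x_q,x_r$ by substituting for their variables a tuple realizing their product type over $N$, defined as in \eqref{prod}. Each $\bar t_l$ now depends on at most one of $x_q,x_r$. So the remaining formula has the form $\varphi(f(x_q),g(x_r))$, for a suitable partition of the variables of $\varphi$. By Fact \ref{stab}(3) the two quantifiers commute. This proves (S3).

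\emph{Morley sequences.} Let $\mathbf q,u$ be as in the statement. For $i\in\chi\setminus u$ let $v_i=u\cup\{i\}$, of order type $\alpha_i$, and put
\[
r_i=(\alpha_i,\ h_{v_i,\alpha_i}(\mathbf q\restriction N_{v_i}),\ v_i)\in Q.
\]
By Fact \ref{stab}(2), the global average $\tau$-type of $D_{r_i}$ is $\mathbf q$. By \eqref{prod}, $b_{r_i}$ realizes this average over $N\cup\{b_r:r>r_i\}$. So the $b_{r_i}$, in the reverse order of their indices, form the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codes}, {\rm(c)}$\Rightarrow${\rm(a)}]
Start with a model $N^0\models T^1$ of size at most $\lambda$, with $N^0_u=N^0$ and identity maps. Apply Lemma \ref{extend} repeatedly, taking unions at limits, to get systems $N^\xi$ for $\xi\le\sigma$. Unions are systems since $\sigma\le\lambda$. Write $N=N^\sigma$.

The $\tau$-reduct of $N$ is $\chi$-saturated. Indeed, take a $1$-type over $B\subseteq N$, where $|B|<\chi$. Extend it to a type over $N$, and let $\mathbf q$ be the global nonforking extension of the latter. Since $\kappa(T)\le\sigma$ and $\sigma$ is regular, $\mathbf q$ does not fork over some $N^\xi_u$ with $\xi<\sigma$. Each of the fewer than $\chi$ formulas of $\mathbf q\restriction B$ fails for only finitely many terms of the Morley sequence in $N^{\xi+1}$. So some term realizes $\mathbf q\restriction B$.

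We may thus assume that $M$ is an elementary submodel of this reduct. For $a\in M$ choose $u$ with $a\in N_u$, say of order type $\alpha$. Let $s_a$ enumerate $u$ increasingly, and let $c(a)=(\alpha,h_{u,\alpha}(a))$. There are at most $\lambda$ colours. If $\langle a_l\rangle_l$ and $\langle a'_l\rangle_l$ have the same pattern, then $s_{a_l}(i)\mapsto s_{a'_l}(i)$ is a map $\pi$ as in (S3), and $a'_l=h_{u_l,\pi[u_l]}(a_l)$ by (S2). So the two tuples have the same type.
\end{proof}

\subsection{From codes to layers}

This part is combinatorial. A structure on a subset $X$ of a labelled set is \emph{faithful} if the quantifier-free type of each pair from $X$ determines its pattern. Roots and petals of $\Delta$-systems are defined in the appendix.

\begin{claim}\label{step}
Let $\kappa$ be infinite, and let $Y$ be labelled by sequences of length at most $\kappa$. Suppose that $X\subseteq Y$ has a faithful layered structure with $\kappa$ functions and $m\ge1$ nonempty layers. Assume that
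\begin{enumerate}
\item there are at most $(m+1)^\kappa$ colours;
\item the set $W$ of points occurring in $s_a$ for two different $a\in Y\setminus X$ has size at most $(|X|+1)^\kappa$.
\end{enumerate}
Then we get a faithful structure on $Y$ by adding $Y\setminus X$ as a top layer, together with $\kappa$ new functions.
\end{claim}

\begin{proof}
The new functions are partial maps from $Y\setminus X$ to $X$. They form three families.

Choose one element from each nonempty layer of $X$. There are $(m+1)^\kappa$ partial maps from $\kappa$ to the chosen elements. So $\kappa$ functions can record, in the quantifier-free type of $a$, the pattern of the single element $a$.

Fix an injection $t\mapsto n_t$ from $W$ into the nonempty partial maps from $\kappa$ to $X$. Put $H_{i,\xi}(a)=n_{s_a(i)}(\xi)$ whenever this is defined. For distinct $a,b\in Y\setminus X$, these functions decide whether $s_a(i)=s_b(j)$.

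Finally let $G_{i,j}(a)$ be some $y\in X$ with $s_y(j)=s_a(i)$, if there is one. For $x\in X$ we have $s_a(i)=s_x(j)$ iff $G_{i,j}(a)$ is defined and $s_{G_{i,j}(a)}(j)=s_x(j)$. The old structure decides this.
\end{proof}

\begin{claim}\label{relabel}
Let $\mu$ be infinite. Suppose a set has a colouring with $\mu$ colours and fewer than $\cf(\mu)$ partial unary functions, and the relation ``$b=F(a)$ for one of the functions $F$'' is well-founded. Then there is a partition into $\mu$ layers which refines the colouring and through which the functions descend.
\end{claim}

\begin{proof}
Split $\mu$ into unbounded sets $S_\gamma$, one for each colour $\gamma$. By recursion, put an element $a$ of colour $\gamma$ in a layer whose index lies in $S_\gamma$ and exceeds the indices of the layers of all the $F(a)$.
\end{proof}

\begin{lemma}\label{layers}
Let $\mu,\kappa$ be as in Theorem \ref{main}(1). Every set $V$ with a $(\mu^\kappa,\kappa^*)$-labelling carries a faithful structure in $\Ex^1_{\mu,\kappa}$.
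\end{lemma}

\begin{proof}
Put $\lambda=\mu^\kappa$, and assume $V\ne\emptyset$. When $\kappa$ is infinite we may assume that all lengths are at most $\kappa$: rearrange $s_a$ by a bijection depending only on its length, and record the old length in the colour.

If $|V|>\lambda$, let $\chi$ be least with $\chi^\kappa\ge|V|$. Then $\lambda<\chi\le|V|$, and $\nu^\kappa<\chi$ for all $\nu<\chi$. Let $X_i,R_i,X,R$ be given by Lemma \ref{delta} for $\chi$.

\emph{Case 1: $\kappa$ is infinite and $\lambda=2^\kappa$.} If $|V|\le\lambda$, start with a singleton and apply Claim \ref{step} once. Otherwise take $X_0$ as the bottom layer. It is faithful with no functions, being a $\Delta$-system. Apply Claim \ref{step} to pass to $X$; here $W\subseteq R$ and $|R|\le|X_0|$. Apply it again to pass to $V$; here $|W|\le|V|\le|X|^\kappa$. We have used three layers.

\emph{Case 2: $\kappa$ is infinite and $\lambda=\nu^\kappa$ for an infinite $\nu<\mu$.} Take $Z\subseteq V$ of size $\min(\nu,|V|)$, and put its elements in different layers with indices below $\nu$. This is faithful, so assume $Z\ne V$. If $|V|\le\lambda$, apply Claim \ref{step} once. Otherwise apply it to pass to $Z\cup X_0$, then to $Z\cup X$, then to $V$. In the first step $W\subseteq R_0$, and the other two are as in Case 1. The layers have order type at most $\nu+3<\mu$.

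\emph{Case 3: $\kappa$ is infinite and neither case applies.} Then $\nu^\kappa<\mu$ for all $\nu<\mu$. As the pair is not exceptional, $\cf(\mu)>\kappa$, and so $\lambda=\mu$. Apply Case 1 to the labelling with its colours erased. Then apply Claim \ref{relabel}, colouring each element by its layer and its original colour.

\emph{Case 4: $\kappa$ is finite.} Now $\lambda=\mu$, the sequences are finite, and we use two functions. If $|V|\le\mu$, use singleton layers. Otherwise $|X|=|V|$. Split each $X_i$ into sets $X_{i,n}$, $n<\omega$, each of size $|X_i|$. Define $F_0,F_1$ on $X_{i,n+1}$ so that $(F_0,F_1)$ maps it onto
\[
X_{i,\le n}\times(X_{<i}\cup X_{i,\le n}).
\]
Every finite subset of $X_{\le i}$ then lies in the closure of a single element of $X_i$.

Fix $e\in X_{0,0}$. Choose an injection $t\mapsto(n(t),k(t))$ from the set of all points into $X\times\omega$ such that $n(t)=x$ for $t$ in the petal of $x$, $n(t)=e$ for $t\in R_0$, and $n(t)\in X_0$ for $t\in R$. This is possible because $R_0$ and the petals are finite and $|R|\le|X_0|$. Complete the definition of $F_0$ as follows.
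\begin{itemize}
\item It maps $X_{0,0}\setminus\{e\}$ to $e$.
\item For $i>0$, it maps $X_{i,0}$ to an element of $X_0$ whose closure contains $n[R_i]$.
\item It maps $a\notin X$ to an element of $X$ whose closure contains $n(t)$ for all entries $t$ of $s_a$.
\end{itemize}
The functions are well-founded: order the elements of $X$ by $(i,n)$, with $e$ first, and put $V\setminus X$ last. For every $a\in V$ and every entry $t$ of $s_a$, the element $n(t)$ lies in the closure of $a$. (For $a\in X_i$, iterating $F_0$ leads into $X_{i,0}$.) Add to the colour of $a$, for each entry $t$, the number $k(t)$ and a term giving $n(t)$ from $a$. There are still at most $\mu$ colours, and colours and functions now determine patterns. Claim \ref{relabel} finishes the proof.
\end{proof}

\subsection{The spectrum}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Put $\lambda=\mu^\kappa$ and $\sigma=\kappa^*$. A representation gives a $(\lambda,\sigma)$-code by Observation \ref{obs}(1); for finite $\kappa$, the finiteness assumption there holds by K\"onig's lemma. A code gives a representation by Lemma \ref{layers}. Now use Theorem \ref{codes} and Fact \ref{stab}(1).

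(2) Let $\sigma=\kappa$ if $\kappa$ is regular, and $\sigma=\kappa^+$ otherwise. For infinite $\lambda$, we have $\lambda^{<\kappa}=\lambda$ iff $\lambda^{<\sigma}=\lambda$. Each term has fewer than $\sigma$ subterms. If $\lambda=\lambda^{<\kappa}\ge\mu$, there are at most $\lambda$ terms in the variables $x_i$, $i<\sigma$. Given a representation $f$, write $f(a)=t_a(s_a)$, where $t_a$ is such a term and $s_a$ lists the generators in $f(a)$. With $c(a)=t_a$ this is a $(\lambda,\sigma)$-code. So a representable $T$ is $\lambda$-stable.

Conversely, let $\lambda$ be the number of closed terms. It is infinite and $\lambda=\lambda^{<\kappa}\ge\mu$. By Theorem \ref{codes} every model has a $(\lambda,\sigma)$-code. We may assume that its colours are closed terms and determine the lengths. For $\beta<\sigma$ fix a term $r_\beta(\langle x_i:i<\beta\rangle)$ in which every variable occurs; for $\beta\ge\kappa$, nest the symbols in two levels. Then $f(a)=F_{0,2}(c(a),r_{\lg s_a}(s_a))$ is a representation.

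(3) \emph{Two layers.} Let $T$ be the theory of an equivalence relation with infinitely many classes, all infinite, and an involution $g$ without fixed points which preserves each class. It is $\omega$-stable. We may assume $\kappa$ is infinite. Let $M$ have one class of size $\beth_n(\kappa)$ for each $n<\omega$, and no others. Suppose $M$ is represented with two layers.

All pairs of distinct elements of $P_0$ have the same type. So $P_0$ is countable or lies in one class, and $|P_0|\le\beth_n(\kappa)$ for some $n$. More than $\beth_{n+1}(\kappa)$ orbits of $g$ lie in $P_1$. So two such orbits contain elements $a,b$ on which all the functions agree. Then $(a,g(a))$ and $(b,g(a))$ have the same quantifier-free type in the representing structure, but different types in $M$.

\emph{One function.} Let $M$ be $(\mu+\aleph_0)^{++}\times(\mu+\aleph_0)^+$, with the relations ``same row'' and ``same column''. Its theory is $\omega$-stable and does not depend on $\mu$. Suppose it is represented with one function $F$. There are at most $\mu+\aleph_0$ quantifier-free $1$-types. By the pigeonhole principle there are distinct $a,b,c$ of the same such type, with $a,b$ in one row and $b,c$ in one column.

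For $x,y$ of this type, $F^m(x)=F^n(y)$ implies $m=n$, by comparing layers. So the type of $(x,y)$ is determined by the least $m$ with $F^m(x)=F^m(y)$, taken to be $\infty$ if there is none. This is an ultrametric, so two of the three distances between $a,b,c$ are equal. But the three pairs have different types.

\emph{Exceptional pairs.} Let $T_0$ be the theory of ${}^\kappa\omega$ with the equivalence relations $\eta(i)=\eta'(i)$, for $i<\kappa$. It is $\lambda$-stable iff $\lambda^\kappa=\lambda$. Let $T_\nu$ describe the disjoint union of a model of $T_0$, marked by a predicate, and a set with $\nu$ distinct constants. Both $T_\mu$ and $T_{\mu^\kappa}$ are $\lambda$-stable exactly when $\lambda=\lambda^\kappa\ge\mu$.

To represent a model of $T_\mu$, use three layers for the model of $T_0$, by (1), one layer for the unnamed elements outside it, and one for each constant. On the other hand, a structure in $\Ex^1_{\mu,\kappa}$ realizes at most $\sum_{\alpha<\mu}(|\alpha|+2)^\kappa=\mu$ quantifier-free $1$-types. Since $\mu<\mu^\kappa$, it cannot represent a model of $T_{\mu^\kappa}$.
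\end{proof}

\section{Stable classes}

\begin{convention}
In this section $K$ is an arbitrary class of structures in a relational vocabulary $\tau$. All types are quantifier-free, including those in the definitions of codes and representations. First-order types are covered by adding a predicate for each formula. The notation $\tp(\bar a;\bar b)$ includes the lengths of the two tuples.
\end{convention}

\begin{definition}\
\begin{enumerate}
\item A \emph{$\kappa$-ladder} for a two-place function $e$ is a sequence $\langle(a_i,b_i):i<\kappa\rangle$ such that $e(a_i,b_j)\ne e(a_j,b_i)$ for all $i<j$.
\item $K$ is \emph{stable} if, for some $\kappa$, no member of $K$ has a $\kappa$-ladder of finite tuples for the function $\tp(\bar a;\bar b)$.
\item $K$ is an \emph{amalgamation class} if it is closed under isomorphism, a structure belongs to $K$ iff all its finite substructures do, and any two members can be amalgamated in $K$ over any common substructure, possibly empty.
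\end{enumerate}
\end{definition}

By the Erd\H os--Rado theorem, (2) says that quantifier-free formulas do not order arbitrarily long sequences of tuples. For the models of $T$, with a predicate for each formula, it is the stability of $T$. The substructures of these models form an amalgamation class.

\begin{theorem}\label{classes}\
\begin{enumerate}
\item $K$ is stable iff there is $\theta$ such that, for each $M\in K$, the set ${}^{<\omega}M$ carries a structure in $\Ex^1_{3,\theta}$ in which the quantifier-free type of a pair $(\bar a,\bar b)$ determines $\tp(\bar a;\bar b)$.
\item Suppose that all relations in $\tau$ are at most binary, or that $K$ is an amalgamation class. Then $K$ is stable iff it is $\Ex^1_{3,\theta}$-representable for some $\theta$.
\item There is a stable class, defined by a universal sentence about one ternary relation, which is neither $\Ex^1_{\mu,\kappa}$- nor $\Ex^2_{\mu,\kappa}$-representable for any $\mu,\kappa$.
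\end{enumerate}
\end{theorem}

\begin{discussion}
Part (2) extends the equivalence of \cite{CoSh} to classes whose members may have unstable first-order theories, such as the class of all graphs without an infinite half graph. In place of forking we use Shelah's revised GCH theorem \cite{Sh460} along a chain of elementary submodels, a method taken from Kojman \cite{Ko}. Iterating such chains on smaller and smaller pieces goes back to Davies \cite{Da}. For amalgamation classes we also use isolation and splitting, as in Shelah's theory of finite diagrams \cite{Sh3}; we prove what we need.

The implications from right to left in (1) and (2) follow as in \cite{CoSh}. We may take $\theta$ infinite. In both cases Observation \ref{obs}(1) gives a $(2^\theta,\theta^+)$-labelling of the finite tuples, under which the pattern of $(\bar a,\bar b)$ determines $\tp(\bar a;\bar b)$. Given $(2^\theta)^+$ pairs $(\bar a_i,\bar b_i)$, apply Fact \ref{dsl} to their concatenated labels. For $i<j$ in the resulting $\Delta$-system, $(\bar a_i,\bar b_j)$ and $(\bar a_j,\bar b_i)$ have the same pattern. So there is no $(2^\theta)^+$-ladder.
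\end{discussion}

\subsection{Representing pairs}

\begin{theorem}\label{pairs}
Let $\kappa$ be infinite. Suppose that $e:V\times V\to\kappa$ has no $\kappa$-ladder, and that $e(x,y)$ determines $e(y,x)$. Put $\theta=\beth_{\omega\cdot2+1}(\kappa)$. Then $V$ has a $(2^\theta,\theta^+)$-labelling under which the pattern of $(x,y)$ determines $e(x,y)$.
\end{theorem}

Put $\kappa_1=\beth_{\omega+1}(\kappa)$, so that $\theta=\beth_{\omega+1}(\kappa_1)$. For the next three statements fix $C\subseteq V$ with $|C|>\theta$. For $\nu\in\{\kappa,\kappa_1\}$ let $\mathcal F_\nu$ be the family of all sets
\[
\{z\in C:\langle e(b_\xi,z):\xi<\nu\rangle\in Y\},\qquad\bar b\in{}^\nu C,\quad Y\subseteq{}^\nu\kappa.
\]

\begin{claim}\label{noladder}
There are no $z_i\in C$ and $Z_i\in\mathcal F_\nu$, for $i<\beth_2(\nu)^+$, such that $z_i\in Z_j$ iff $j\le i$.
\end{claim}

\begin{proof}
Suppose there are, with $Z_i$ given by $\bar b^i$ and $Y_i$. We may assume that $Y_i$ is constant. For $i<j$ we have $z_j\in Z_i$ and $z_i\notin Z_j$, so $e(b^i_\xi,z_j)\ne e(b^j_\xi,z_i)$ for some $\xi<\nu$. By $(2^\nu)^+\to(\nu^+)^2_\nu$, one $\xi$ works on a set of size $\nu^+$. This gives a $\kappa$-ladder.
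\end{proof}

Take a large regular $\chi$ and an enumeration of $C$ in type $|C|$. Choose an increasing chain $N'_\gamma\prec(H(\chi),\in)$, $\gamma<|C|$, with $N'_\gamma$ of size $\theta+|\gamma|$. We require $N'_\gamma$ to contain $C$, $e$, the $\gamma$-th element of $C$, the sequence $\langle N'_\beta:\beta<\gamma\rangle$, and all ordinals up to and including $|N'_\gamma|$. For $\alpha<|C|$ put
\[
N_\alpha=\bigcup_{\gamma<\omega\cdot\alpha}N'_\gamma .
\]
This chain is continuous and covers $C$. Also $N_0=\emptyset$, $N_\alpha\in N_{\alpha+1}$ and $|N_\alpha|<|C|$.

\begin{claim}\label{hit}
Let $\nu\in\{\kappa,\kappa_1\}$, $\alpha<|C|$ and $y\in C$. There is $B\subseteq C\cap N_\alpha$, of size at most $\beth_{\omega+1}(\nu)$, which meets every $Z\in\mathcal F_\nu\cap N_\alpha$ with $y\in Z$.
\end{claim}

\begin{proof}
Suppose not; then $\alpha>0$. Put $\rho=\beth_2(\nu)^+$ and $\mu=\beth_\omega(\nu)=\beth_\omega(\rho)$. We choose $Z_i\in\mathcal F_\nu\cap N_\alpha$ containing $y$, for $i<\mu^+$, by induction. For each nonempty $s\subseteq i$ such that $\bigcap_{j\in s}Z_j$ meets $N_\alpha$, fix once and for all an element $z_s\in N_\alpha\cap\bigcap_{j\in s}Z_j$. There are at most $2^\mu$ such elements, so we can choose $Z_i$ missing all of them. By elementarity each $z_{\{j\}}$ is defined, so the $Z_i$ are distinct.

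An increasing union of sets of size $<\mu$ has size at most $\mu$. Hence some $N'_\gamma$ with $\gamma<\omega\cdot\alpha$ contains at least $\mu$ of the $Z_i$. A family as in Fact \ref{rgch} for the set $N'_\gamma$ can be found in $N'_{\gamma+1}$, and it is then a subset of $N'_{\gamma+1}$. So there is $S\subseteq\mu^+$ of size $\rho$ with $\{Z_i:i\in S\}\in N_\alpha$.

The intersection of these sets contains $y$, so by elementarity it meets $N_\alpha$. Thus $z'_i=z_{S\cap(i+1)}$ is defined for each $i\in S$. For $i,j\in S$ we have $z'_i\in Z_j$ iff $j\le i$, contradicting Claim \ref{noladder}.
\end{proof}

For $x\in C$, let its \emph{level} $\ell(x)$ be the $\alpha$ with $x\in N_{\alpha+1}\setminus N_\alpha$. Each level has fewer than $|C|$ elements. The next lemma gives a rule that computes $e(x,y)$ when $y$ is below $x$. For each $y$, the same rule is correct for $x$ in all but $\theta$ levels. This is why the order of the levels need not be recorded.

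\begin{lemma}\label{exc}
For $x\in C$ there are $B_x\subseteq\{z\in C:\ell(z)<\ell(x)\}$ of size at most $\kappa_1$, and $d_x:{}^{B_x}\kappa\to\kappa$, such that for each $y\in C$ the set
\[
\Exc(y)=\bigl\{\ell(x):x\in C,\ e(x,y)\ne d_x(\langle e(b,y):b\in B_x\rangle)\bigr\}
\]
has size at most $\theta$ and has no element greater than $\ell(y)$.
\end{lemma}

\begin{proof}
Let $\ell(x)=\alpha$. Take $B$ from Claim \ref{hit} for $\kappa$, $\alpha$ and $x$. Suppose $y,y'\in C\cap N_\alpha$ and $e(x,y)\ne e(x,y')$. The set $\{z\in C:e(z,y)\ne e(z,y')\}$ belongs to $\mathcal F_\kappa\cap N_\alpha$ and contains $x$, so it meets $B$. Hence there is a function $d$ with
\[
e(x,y)=d(\langle e(b,y):b\in B\rangle)\qquad\text{for all }y\in C\cap N_\alpha.
\]
By elementarity choose such a pair $(B_x,d_x)$ in $N_{\alpha+1}$. The set $Z_x$ of all $y\in C$ for which the equation fails belongs to $\mathcal F_{\kappa_1}\cap N_{\alpha+1}$, and is disjoint from $N_\alpha$. In particular $y\in Z_x$ implies $\ell(x)\le\ell(y)$.

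We bound $|\Exc(y)|$ by induction on $\beta=\ell(y)$. Take $B'\subseteq C\cap N_\beta$ from Claim \ref{hit} for $\kappa_1$, $\beta$ and $y$, so that $|B'|\le\theta$. If $y\in Z_x$ and $\ell(x)<\beta$, then $Z_x\in N_\beta$, and so $Z_x$ meets $B'$. Therefore
\[
\Exc(y)\subseteq\{\beta\}\cup\bigcup_{z\in B'}\Exc(z),
\]
which has size at most $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Call $V$ a \emph{cell}. If a cell $C$ has size $>\theta$, carry out the construction above for $C$, and call its nonempty levels cells. Cells of size at most $\theta$ are \emph{leaves}. Cardinalities decrease, so the cells containing $x$ form a finite chain $V=C_0(x)\supsetneq C_1(x)\supsetneq\cdots$, ending in a leaf. If $C_n(x)$ is not a leaf, write $B^n_x$, $d^n_x$ and $\Exc^n(x)$ for the data of Lemma \ref{exc} in $C_n(x)$. We regard $\Exc^n(x)$ as a set of cells. By recursion on the size of cells, well-order $V$ so that in every cell lower levels come before higher ones.

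Let $J$ be the disjoint union of $V$ and the set of cells. Use $\theta$ partial functions to send $x\in V$ to each $C_n(x)$, and to enumerate each $B^n_x$ and each $\Exc^n(x)$. Give all cells one separate colour. Fix an enumeration of each leaf. The colour of $x\in V$ records the functions $d^n_x$, read through the enumerations of the $B^n_x$, the index of $x$ in its leaf, and the table of $e$ on that leaf. There are at most $2^\theta$ colours.

By Observation \ref{obs}(1), it suffices to show that an isomorphism $h$ between closed subsets of $J$ satisfies $e(hx,hy)=e(x,y)$. We use induction on $\max(x,y)$, and may assume $y\le x$. If $x,y$ lie in one leaf, so do $hx,hy$, and the colours give the result.

Otherwise let $n$ be largest with $C_n(x)=C_n(y)$. In this cell $y$ has lower level than $x$, so $C_{n+1}(x)\notin\Exc^n(y)$. Since $h$ is an isomorphism, $C_n(hx)=C_n(hy)$ and $C_{n+1}(hx)\notin\Exc^n(hy)$. Hence
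\[
e(x,y)=d^n_x(\langle e(b,y):b\in B^n_x\rangle),\qquad
e(hx,hy)=d^n_{hx}(\langle e(hb,hy):b\in B^n_x\rangle).
\]
The two functions agree, by the colours. Their arguments agree by induction, since $y<x$ and $b<x$ for $b\in B^n_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}(1), and of (2) in the binary case]
Let $\kappa\ge2^{|\tau|+\aleph_0}$ witness stability. Apply Theorem \ref{pairs} to $V={}^{<\omega}M$ and $e(\bar a,\bar b)=\tp(\bar a;\bar b)$, and then Lemma \ref{layers} to the pair $(3,\theta)$. This gives (1). For a binary vocabulary do the same with $V=M$; the type of a tuple is determined by the types of its pairs.
\end{proof}

\subsection{Representing amalgamation classes}

Let $K$ be an amalgamation class without $\kappa$-ladders, where $\kappa$ is infinite. By Theorem \ref{pairs} and Observation \ref{obs}(2), there is $\lambda\ge\kappa+|\tau|$ such that a member of $K$ realizes at most $\lambda$ types of finite tuples over any set of size at most $\lambda$. Call such sets \emph{small}.

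A type over $B$ is \emph{consistent} if it is realized in a member of $K$ extending $B$. Unions of chains of consistent types are consistent. A set is \emph{saturated} if it realizes all consistent $1$-types over its small subsets. By amalgamation and unions of chains, every member of $K$ extends to a saturated one. Codes restrict to substructures. So by Lemma \ref{layers} it is enough to find a $(2^\lambda,\lambda^+)$-code for a saturated $M\in K$. We work inside $M$, and write $\equiv_B$ for equality of types over $B$.

Say that $a$ is \emph{isolated over $A$ by $B$} if $B\subseteq A$ is small and $a'\equiv_Ba$ implies $a'\equiv_Aa$.

\begin{claim}\label{isol}
If $N\subseteq M$ contains every element isolated over it, then $N$ is saturated.
\end{claim}

\begin{proof}
Suppose a consistent type $p$ over a small subset of $N$ is not realized in $N$. Then no realization of $p$ is isolated over $N$. So every consistent extension of $p$ to a small subset of $N$ has two contradictory consistent extensions, using finitely many further parameters from $N$. Let $\delta\le\lambda$ be least with $2^\delta>\lambda$. Iterate this along the tree ${}^{<\delta}2$, taking unions at limits. We get $2^\delta$ types realized in $M$ over one small set, a contradiction.
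\end{proof}

\begin{claim}\label{split}
If $N\subseteq M$ is saturated and $a\in M$, there is a small $B\subseteq N$ such that $\tp(a;\bar b)$ depends only on $\tp(\bar b/B)$, for finite $\bar b$ from $N$.
\end{claim}

\begin{proof}
Otherwise choose $\bar b_i,\bar b'_i,z_i$ in $N$, for $i<\kappa$, as follows. Let $B_i$ be the set of elements chosen before step $i$. Take $\bar b_i\equiv_{B_i}\bar b'_i$ with $\tp(a;\bar b_i)\ne\tp(a;\bar b'_i)$, and let $z_i$ realize $\tp(a/B_i\bar b_i\bar b'_i)$. Then $\tp(z_i;\bar b_j)=\tp(z_i;\bar b'_j)$ iff $i<j$. So the pairs $(z_i,\bar b_i\bar b'_i)$ form a $\kappa$-ladder.
\end{proof}

For such a $B$, call the function $d:\tp(\bar b/B)\mapsto\tp(a;\bar b)$ a \emph{rule of $a$ over $N$}, with \emph{base} $B$. Since $N$ is saturated, $d$ is defined on the types of all finite tuples of $M$. An element $a'$ \emph{follows $d$ on} $X\supseteq B$ if $\tp(a';\bar b)=d(\tp(\bar b/B))$ for all finite $\bar b$ from $X$. For small $X$ such an $a'$ exists: embed $X$ into $N$ over $B$, pull back the type of $a$, and realize it in $M$.

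\begin{claim}\label{sym}
Let $d,d'$ be rules whose bases lie in $X$. If $a$ follows $d$ on $X$, and $b$ follows $d'$ on $X\cup\{a\}$, then $a$ follows $d$ on $X\cup\{b\}$.
\end{claim}

\begin{proof}
Suppose this fails, as witnessed by $b$ and a finite $\bar c$ from $X$. We may assume $X$ is small. Choose $a_0,b_0,a_1,b_1,\dots$, with indices below $\kappa$, so that $a_i$ follows $d$ and $b_i$ follows $d'$ on $X$ together with all earlier terms. For $i<j$ we have $a_ib_j\equiv_Xab$. On the other hand $a_j$ follows $d$ on $X\cup\{b_i\}$, and $b_i\equiv_Xb$. So $\tp(a_j;b_i\bar c)\ne\tp(a;b\bar c)=\tp(a_i;b_j\bar c)$. This gives a $\kappa$-ladder.
\end{proof}

We now list elements of $M$ without repetitions, in two consecutive \emph{blocks} for each $\xi<\lambda^+$.
\begin{itemize}
\item In the first block, for as long as possible, add a new element $a$ isolated over its predecessors by some set $B_a$. Let $N_\xi$ be the set of all elements listed by the end of this block. It is saturated by Claim \ref{isol}.
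\item In the second block, for as long as possible, add a new element $a$ which follows, on the set of all its predecessors, some rule $d_a$ of $a$ over $N_\xi$. Let $B_a$ be its base.
\end{itemize}
Every element is listed. Indeed $N=\bigcup_\xi N_\xi$ is saturated, so any $a\notin N$ would have a rule over $N$, with base in some $N_\xi$. This would also be a rule over $N_\xi$, so $a$ could have been added to the second block of stage $\xi$.

Call $X\subseteq M$ \emph{closed} if $B_a\subseteq X$ for all $a\in X$.

\begin{claim}\label{reorder}
Suppose $X$ is closed, $a\notin X$, $B_a\subseteq X$, and no element of $X$ lies in a later block than $a$. If $a$ is in a first block, it is isolated over $X$ by $B_a$. If $a$ is in a second block, it follows $d_a$ on $X$.
\end{claim}

\begin{proof}
The assertion holds for the part of $X$ before $a$. We continue by induction on initial segments of $X$; limit steps are immediate. Let $b\in X$ come after $a$, hence in the same block, and let $X'$ be the part of $X$ before $b$. Then $B_a\cup B_b\subseteq X'$. For a second block, apply Claim \ref{sym}.

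For a first block, $b$ is isolated over $X'\cup\{a\}$ by $B_b$. Let $a'\equiv_{B_a}a$. By induction $a'\equiv_{X'}a$. For any small $Y$ with $B_b\subseteq Y\subseteq X'$, saturation gives $b'$ with $ab'\equiv_Ya'b$. Then $b'\equiv_{B_b}b$, so $ab'\equiv_Yab$. Hence $a'b\equiv_Yab$. As $Y$ was arbitrary, $a'\equiv_{X'\cup\{b\}}a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}(2) for amalgamation classes]
Use $\lambda$ partial functions to enumerate $B_a$. Colour $a$ by its block, by the type of $a$ together with the enumeration of $B_a$, and, in a second block, by $d_a$ read through that enumeration. The domain of a rule has size at most $\lambda$, so there are at most $2^\lambda$ colours.

By Observation \ref{obs}(1) it suffices to show that an isomorphism $h$ between closed sets preserves types. We use induction along the list. Let $a$ be in the domain of $h$, let $X$ be the part of the domain before $a$, and assume that $h\restriction X$ preserves types. Claim \ref{reorder} applies to $a,X$ and also to $h(a),h[X]$.

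In a second block, $a$ and $h(a)$ follow corresponding rules on $X$ and $h[X]$, so $h$ preserves types on $X\cup\{a\}$. In a first block, take a small $Y$ with $B_a\subseteq Y\subseteq X$, and let $a'$ realize $h(\tp(a/Y))$. By the colours, $a'\equiv_{B_{h(a)}}h(a)$. By isolation, $h(a)$ also realizes $h(\tp(a/Y))$. Again $h$ preserves types on $X\cup\{a\}$.
\end{proof}

\subsection{A stable class without a representation}

\begin{proof}[Proof of Theorem \ref{classes}(3)]
Let $K$ be the class of partial Latin squares: structures with a ternary relation $R$ such that any two coordinates of a triple in $R$ determine the third.

Suppose some member has an $\omega_1$-ladder. After fixing the lengths of the tuples, Ramsey's theorem gives an infinite subsequence and an atomic $\varphi$ such that, for $i\ne j$, $\varphi(\bar a_i,\bar b_j)$ holds iff $i<j$ (exchanging the two sides if necessary). Both sides occur in $\varphi$, so one of them occupies exactly one argument place. The value in that place is determined by the other arguments. Hence $\varphi(\bar a_0,\bar b_1)$, $\varphi(\bar a_0,\bar b_3)$ and $\varphi(\bar a_2,\bar b_3)$ imply $\varphi(\bar a_2,\bar b_1)$, a contradiction. So $K$ is stable.

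Either kind of representation yields a $(2^\theta,\theta^+)$-code, with $\theta=\mu+\kappa+\aleph_0$. We find a member of $K$ without such a code. Put $\lambda=2^\theta$ and $I=(2^\lambda)^+$, and let $J$ be the set of all maps $I\to\mathrm{Sym}(\lambda)$. Let $M$ consist of distinct elements $x_{i,t}$, $y_{j,t}$, $z_{i,j}$ for $i\in I$, $j\in J$, $t<\lambda$, and put
\[
R=\{(x_{i,t},\ y_{j,\,j(i)(t)},\ z_{i,j}):i\in I,\ j\in J,\ t<\lambda\}.
\]
Then $M\in K$. Write $\bar x_i=\langle x_{i,t}\rangle_{t<\lambda}$ and $\bar y_j=\langle y_{j,t}\rangle_{t<\lambda}$.

Suppose $M$ has a $(\lambda,\theta^+)$-code. Give $i\in I$ the pattern of $\bar x_i$ as its colour, and the concatenation of the $s_{x_{i,t}}$ as its sequence. By Fact \ref{dsl} there is a $\Delta$-system $I'\subseteq I$ of size $(2^\lambda)^+$. Choose $j\in J$ which takes each value at $\lambda^+$ elements of $I'$. The labels of $\bar y_j$ meet at most $\lambda$ petals. Remove the corresponding indices from $I'$ to get $I''$. Then $j[I'']=\mathrm{Sym}(\lambda)$, and $\bar x_i\bar y_j$ has the same pattern for all $i\in I''$.

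With that pattern fixed, there are at most $\lambda^\theta=\lambda$ possible patterns for $\bar x_i\bar y_jz_{i,j}$, as in Observation \ref{obs}(2). The pattern of $\bar x_i\bar y_jz_{i,j}$ determines which triples $(x_{i,t},y_{j,t'},z_{i,j})$ lie in $R$, so it determines $j(i)$. This gives $2^\lambda\le\lambda$, a contradiction.
\end{proof}

\begin{discussion}
We do not know the least possible $\theta$ in Theorem \ref{pairs}. For first-order theories, we have not characterized $\Ex^1_{\mu,\kappa}$-representability when $\mu\le2$, when $\kappa\le1$, when both are finite, or when the pair is exceptional. In the last case Theorem \ref{main}(3) shows that any answer must use more than the stability spectrum.
\end{discussion}

\section{Appendix: combinatorial facts}

A subset $X$ of a labelled set is a \emph{$\Delta$-system} if all its members have the same pattern and there is a set of positions with the following two properties. At these positions $s_x$ does not depend on $x\in X$; the entries there form the \emph{root}. The sets of remaining entries of the $s_x$, the \emph{petals}, are pairwise disjoint and disjoint from the root. All pairs of distinct members of a $\Delta$-system have the same pattern.

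\begin{fact}[The $\Delta$-system lemma; see the appendix of \cite{CoSh}]\label{dsl}
Let $\lambda=\lambda^{<\sigma}$ be infinite. Let $\chi>\lambda$ be regular, with $\nu^{<\sigma}<\chi$ for all $\nu<\chi$. Then every $(\lambda,\sigma)$-labelled set of size at least $\chi$ contains a $\Delta$-system of size $\chi$.
\end{fact}

The next lemma is the substitute we need when $\chi$ may be singular.

\begin{lemma}\label{delta}
Let $\lambda=\lambda^{<\sigma}$ be infinite, and let $V$ be $(\lambda,\sigma)$-labelled. Suppose $\lambda<\chi\le|V|$, and $\nu^{<\sigma}<\chi$ for all $\nu<\chi$. Then there are pairwise disjoint infinite $\Delta$-systems $X_i\subseteq V$, $i<\delta$, with roots $R_i$, such that for $X=\bigcup_iX_i$ and $R=\bigcup_iR_i$:
\begin{enumerate}
\item $|X|=\chi$, $|X_{<i}|<|X_i|$, and $|R|\le|X_0|$;
\item the petals of the members of $X$ are pairwise disjoint and disjoint from $R$.
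\end{enumerate}
\end{lemma}

\begin{proof}
If $\chi$ is regular, take $\delta=1$ and use Fact \ref{dsl}. Otherwise let $\delta=\cf(\chi)$. By induction choose cardinals $\nu_i<\chi$, cofinal in $\chi$, and $\chi_i=(\nu_i^{<\sigma})^+<\chi$, so that $\nu_i\ge\lambda+\delta+\sum_{j<i}\chi_j$. Fact \ref{dsl} gives $\Delta$-systems $X'_i$ of size $\chi_i$, with roots $R_i$. Then $|R|\le\delta\cdot\sigma\le\nu_0$.

Obtain $X_i$ from $X'_i$ by removing the members of $X'_{<i}$, and the elements whose petal meets $R$ or the label of a member of $X'_{<i}$. At most $\nu_i$ elements are removed, so $|X_i|=\chi_i$.
\end{proof}

The last fact is a consequence of Shelah's revised GCH theorem \cite{Sh460}. It is stated in this form, as a theorem of ZFC, in \cite[\S2]{Ko}.

\begin{fact}\label{rgch}
Let $\rho$ be infinite and $|A|\ge\beth_\omega(\rho)$. There is a family of $|A|$ subsets of $A$, each of size $\rho$, such that every subset of $A$ of size $\beth_\omega(\rho)$ includes a member of the family.
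\end{fact}

\end{document}
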